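\documentclass[12pt, letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{slashed}

\title[The Dirac--Coulomb radiation field by inversion]{The radiation field of
  the massless Dirac--Coulomb system by conformal inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dirac}{\slashed{\partial}}
\newcommand{\charge}{\mathbf{Z}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\complexes}{\mathbb{C}}
\newcommand{\naturals}{\mathbb{N}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\CI}{C^{\infty}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\scri}{\mathcal{I}}
\newcommand{\rad}{\mathcal{R}_{+}}
\newcommand{\cf}{\operatorname{cf}}
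\newcommand{\bo}{\mathcal{O}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Baskin, Booth, and Gell-Redman that
  forward solutions of the massless Dirac--Coulomb equation have a complete
  joint expansion at null and timelike infinity.  A Kelvin transform,
  corrected by a phase, preserves the equation and moves timelike infinity to
  a point on the world line of the charge.  There the expansion comes from an
  ordinary differential equation.

  The proof works for $\abs{\charge}<1$ rather than $\abs{\charge}<1/2$, and
  so also confirms a conjecture of those authors.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A massless Dirac field in a Coulomb potential leaves a tail behind the light
cone.  Baskin, Booth, and Gell-Redman~\cite{BBGR} described this tail to all
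orders and computed its exponents.  We show that their expansion is the image,
under an exact symmetry of the equation, of the expansion of another solution
at the location of the charge and at a finite time.  This gives an elementary
proof of their two main theorems.

The operator in question acts on $\complexes^{4}$-valued functions on
$\reals_{t}\times\reals^{3}_{x}$.  With $r=\abs{x}$, $\charge\in\reals$, and
the Dirac matrices of Section~\ref{sec:equation}, it is
\begin{equation*}
  \dirac_{\charge/r}=\gamma^{0}\Big(\partial_{t}+\frac{i\charge}{r}\Big)
  +\sum_{j=1}^{3}\gamma^{j}\partial_{j}.
\end{equation*}

\begin{theorem}
  \label{thm:radfield}
  Suppose $\abs{\charge}<1$ and $f\in\CI_{c}(\reals\times\reals^{3})$, and let
  $\psi$ be the forward solution of $\dirac_{\charge/r}\psi=f$.  The radiation
  field
  \begin{equation*}
    \rad[\psi](s,\theta)=\lim_{r\to\infty}r^{1+i\charge}\psi(s+r,r\theta)
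  \end{equation*}
  exists and is smooth on $\reals\times\sphere^{2}$, and there are
  $a_{jk}\in\CI(\sphere^{2})$ such that
  \begin{equation*}
    \rad[\psi](s,\theta)\sim s^{i\charge}\sum_{j,k=1}^{\infty}
    s^{-j-\sqrt{k^{2}-\charge^{2}}}a_{jk}(\theta),\qquad s\to+\infty.
  \end{equation*}
\end{theorem}

The second theorem describes $\psi$ itself on the compactification $[M;S_{+}]$
recalled in Section~\ref{sec:compactifications}.  The faces of this space are
future timelike infinity $C_{+}$, future null infinity $\scri^{+}$, the rest
of infinity $C_{-}\cup C_{0}$, and the face $\cf$ over $r=0$.

\begin{theorem}
  \label{thm:phg}
  Under the same hypotheses, $\psi$ is polyhomogeneous on $[M;S_{+}]$, without
  logarithms and with exponents in
  \begin{equation*}
    \begin{cases}
      \emptyset & \text{at }C_{-}\cup C_{0},\\
      \{1+i\charge+j : j\geq 0\} & \text{at }\scri^{+},\\
      \{1+j+\sqrt{k^{2}-\charge^{2}} : j,k\geq 1\} & \text{at }C_{+},\\
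      \{j-1+\sqrt{k^{2}-\charge^{2}} : j\geq 0,\ k\geq 1\}\cup\naturals
      & \text{at }\cf.
    \end{cases}
  \end{equation*}
\end{theorem}

For $\abs{\charge}<1/2$ these are Theorems~1 and~2 of~\cite{BBGR}, where an
exponent $a$ is recorded as the pair $(ia,0)$ and no exponents are listed at
$\cf$.  It is conjectured there that the results extend to
$\abs{\charge}<\sqrt{3}/2$.  For $\abs{\charge}>\sqrt{3}/2$ the Hamiltonian is
not essentially self-adjoint, and we use its distinguished extension.

The proof in~\cite{BBGR} is microlocal.  It adapts the diffractive estimates
of Baskin--Wunsch~\cite{BW} to infinity, proves radial point, Fredholm, and
semiclassical estimates for a Mellin-transformed operator, and locates the
poles of its inverse using hypergeometric functions.  Baskin, Gell-Redman, and
Marzuola~\cite{BGRM} build on that analysis to obtain a form of Price's law.
We use none of these steps.  The facts about the Dirac operator that we quote
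are the self-adjointness of the Hamiltonian and its standard form in polar
coordinates.  In exchange we rely on an exact symmetry, so our argument does
not reach the perturbed operators mentioned in the introduction
of~\cite{BBGR}.

The use of conformal maps to study decay goes back to
Morawetz~\cite{Morawetz} and Penrose~\cite{Penrose}.  The closest earlier work
is that of Gajic and Van de Moortel~\cite{GVdM} on scalar waves with an
inverse-square potential or in a Coulomb field.  They pass between two copies
of Minkowski space conformally embedded in $AdS_{2}\times\sphere^{2}$, in a
suitable gauge, and so turn late-time asymptotics into a local problem.  Twisted
energy estimates then give them the leading term for each angular momentum.
The idea of this reduction is theirs.  We add its spinor version
(Lemma~\ref{lem:inversion}) and a short argument that yields the local
expansion to all orders and for all angular momenta together
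(Proposition~\ref{prop:local}).

\subsection{Notation}

We write $\naturals=\{0,1,2,\dots\}$ and
\begin{equation*}
  \nu_{k}=\sqrt{k^{2}-\charge^{2}},\qquad\text{so that}\qquad
  k-1<\nu_{k}\leq k,\quad k=1,2,\dots.
\end{equation*}
We also use the following conventions.
\begin{itemize}
\item $X=\reals_{t}\times[0,\infty)_{r}\times\sphere^{2}_{\theta}$ is
  spacetime in polar coordinates.  Elements of $\CI_{c}(X)$ are smooth up to
  $r=0$ and need not vanish there.
\item $\norm{\cdot}$ and $\langle\cdot,\cdot\rangle$ refer to
  $L^{2}(\sphere^{2};\complexes^{4})$, and
  $\cH=L^{2}((0,\infty)\times\sphere^{2},dr\,d\theta;\complexes^{4})$.
\item A quantity is $\bo(k^{-\infty})$ if for each $n$ it is at most
  $C_{n}k^{-n}$, with $C_{n}$ independent of $k$, $t$, and $r$.
\end{itemize}

\subsection{Outline of proof}

There are three steps.

\subsubsection*{The forward solution}
Time derivatives and angular projections commute with the unitary evolution.
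This gives smoothness for $r>0$ and bounds up to $r=0$.  The conservation law
gives uniqueness.

\subsubsection*{Inversion}
The map $t\pm r\mapsto-1/(t\pm r)$ lifts to a symmetry of the equation.  By
uniqueness it takes the forward solution to another forward solution.  Null
infinity goes to the backward light cone of the origin, and timelike infinity
goes to the origin.

\subsubsection*{Expansion near the singularity}
The $k$-th angular component of $r\psi$ is $r^{\nu_{k}}$ times a smooth
function wherever the source vanishes near $r=0$.  This follows from an
identity that trades one $r$-derivative for one $t$-derivative.  Applied to
the inverted solution, it gives the expansion at infinity.

\subsection{Structure of the paper}

Sections~\ref{sec:equation}, \ref{sec:geometry}, and~\ref{sec:local} carry out
these steps in order.  Section~\ref{sec:phg} deduces both theorems.

\section{The Dirac--Coulomb equation}
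\label{sec:equation}

\subsection{Notation}

In terms of the Pauli matrices $\sigma_{j}$, set
\begin{equation*}
  \gamma^{0}=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\quad
  \alpha_{j}=\begin{pmatrix}0&\sigma_{j}\\ \sigma_{j}&0\end{pmatrix},\quad
  \Sigma_{j}=\begin{pmatrix}\sigma_{j}&0\\0&\sigma_{j}\end{pmatrix},\quad
  \gamma^{j}=\gamma^{0}\alpha_{j}.
\end{equation*}
Then $\gamma^{0}\dirac_{\charge/r}=\partial_{t}+iH$, where
$H=-i\alpha\cdot\nabla+\charge/r$.  The matrix $\alpha_{r}=\alpha\cdot x/r$ is
Hermitian with square $1$, and $\Pi_{\pm}=(1\pm\alpha_{r})/2$ are its spectral
projections.

\subsection{Separation of variables}

Let $\Lambda=1+\Sigma\cdot(-ix\times\nabla)$ be the spin-orbit operator on
$\sphere^{2}$.  We recall its standard
properties~\cite[Section~4.6]{Thaller}.  It is self-adjoint, its eigenvalues
are $\pm1,\pm2,\dots$, and
\begin{equation*}
  \alpha\cdot\nabla=\alpha_{r}\Big(\partial_{r}+\frac{1-\Lambda}{r}\Big),
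  \qquad \Lambda\alpha_{r}=-\alpha_{r}\Lambda,
  \qquad \Lambda^{2}-\Lambda=-\Delta_{\sphere^{2}}.
\end{equation*}
The space $E_{k}=\ker(\Lambda^{2}-k^{2})$ consists of the spinors of total
angular momentum $k-1/2$.  It is a finite-dimensional space of smooth
functions, preserved by $\Lambda$ and $\alpha_{r}$.  We write $u_{k}$ and
$F_{k}$ for the orthogonal projections of functions $u$ and $F$ onto $E_{k}$.
By the last identity above and Sobolev embedding, $u$ is bounded with all its
angular derivatives if and only if $\norm{u_{k}}=\bo(k^{-\infty})$.

From now on we work with
\begin{equation*}
  u=r\psi,\qquad F=r\gamma^{0}f\in\CI_{c}(X).
\end{equation*}
The equation becomes $Pu=F$, where
\begin{equation}
  \label{eq:P}
  P=\partial_{t}+\alpha_{r}\Big(\partial_{r}-\frac{A}{r}\Big),\qquad
  A=\Lambda-i\charge\alpha_{r}.
\end{equation}
The operator $A$ is familiar from the relativistic Kepler
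problem~\cite{MG,Biedenharn}.  Because $\Lambda$ and $\alpha_{r}$ anticommute,
$\alpha_{r}A$ is skew-symmetric and $A^{2}=\Lambda^{2}-\charge^{2}$.  Thus
\begin{equation}
  \label{eq:A}
  A^{2}=\nu_{k}^{2}\quad\text{and}\quad\norm{A}\leq k+1\quad\text{on }E_{k}.
\end{equation}

\subsection{The forward solution}

For $\abs{\charge}<1$, the operator $H$ on $\CI_{c}(\reals^{3}\setminus\{0\})$
has exactly one self-adjoint extension such that $r^{-1/2}\varphi\in L^{2}$
for all $\varphi$ in its domain.  When $\abs{\charge}<1/2$ this follows from
the Kato--Rellich theorem and Hardy's inequality
$\norm{\varphi/r}_{L^{2}}\leq2\norm{\alpha\cdot\nabla\varphi}_{L^{2}}$, which
show that $H$ is essentially self-adjoint with domain $H^{1}(\reals^{3})$.  For
the whole range see~\cite{KW} and~\cite[Theorem~1.1]{GM}; the mass term
present there is bounded and does not affect domains.

We keep the name $H$ for this extension and transfer it to $\cH$ by the
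unitary map $\psi\mapsto r\psi$.  The closed graph theorem gives
\begin{equation}
  \label{eq:domain}
  \norm{r^{-1/2}\varphi}_{\cH}\leq
  C\big(\norm{\varphi}_{\cH}+\norm{H\varphi}_{\cH}\big)
\end{equation}
on its domain.  Being unique, the extension commutes with rotations, and hence
with the projections onto the $E_{k}$.

The \emph{forward solution} with source $F\in\CI_{c}(X)$ is given by Duhamel's
formula
\begin{equation}
  \label{eq:duhamel}
  u(t)=\int_{0}^{\infty}e^{-i\tau H}F(t-\tau)\,d\tau.
\end{equation}
It lies in $\CI(\reals;\cH)$.  Differentiating
$e^{-i\epsilon H}u(t)=\int_{\epsilon}^{\infty}e^{-i\tau H}F(t+\epsilon-\tau)\,d\tau$
at $\epsilon=0$ shows that $u(t)$ is in the domain of $H$ and that
$\partial_{t}u+iHu=F$.  In particular $Pu=F$ in $r>0$, in the sense of
distributions.  We need a description of $u$ that does not refer to $H$.

\begin{definition}
  A function $u$ is \emph{causal} if it is smooth for $r>0$, vanishes for all
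  sufficiently negative $t$, and satisfies
  \begin{equation}
    \label{eq:causal}
    \int_{-\infty}^{T}\int_{0}^{\infty}\norm{u(t,r)}^{2}\,\frac{dr}{r}\,dt
    <\infty\quad\text{for every }T.
  \end{equation}
\end{definition}

\begin{lemma}
  \label{lem:forward}
  For $F\in\CI_{c}(X)$, the forward solution $u$ is the unique causal solution
  of $Pu=F$.  For every $j\in\naturals$ it satisfies
  \begin{equation}
    \label{eq:apriori}
    \norm{\partial_{t}^{j}u_{k}(t,r)}=\bo(k^{-\infty}).
  \end{equation}
\end{lemma}

\begin{proof}
  By~\eqref{eq:duhamel}, $\varphi=\partial_{t}^{j}u_{k}$ is the forward
  solution with source $\partial_{t}^{j}F_{k}$.  Unitarity gives
  $\norm{\varphi}_{\cH}=\bo(k^{-\infty})$ for every $j$.  The same bound
  therefore holds for $iH\varphi=\partial_{t}^{j}F_{k}-\partial_{t}\varphi$,
  and by~\eqref{eq:domain} for $r^{-1/2}\varphi$.  Summing over $k$
  gives~\eqref{eq:causal}.

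  The equation for $\varphi$ reads
  \begin{equation}
    \label{eq:radial}
    \partial_{r}\varphi=r^{-1}A\varphi
    +\alpha_{r}(\partial_{t}^{j}F_{k}-\partial_{t}\varphi).
  \end{equation}
  For fixed $t$, the function $\norm{\varphi}^{2}$ of $r$ is thus locally
  absolutely continuous.  It is also integrable, so
  \begin{equation*}
    \sup_{r}\norm{\varphi}^{2}
    \leq\int_{0}^{\infty}\big|\partial_{r}\norm{\varphi}^{2}\big|\,dr
    \leq2(k+1)\norm{r^{-1/2}\varphi}_{\cH}^{2}
    +2\norm{\varphi}_{\cH}\norm{H\varphi}_{\cH}.
  \end{equation*}
  This proves~\eqref{eq:apriori}.  Differentiating~\eqref{eq:radial}
  repeatedly gives the same bound for each
  $\partial_{r}^{m}\partial_{t}^{j}u_{k}$, locally uniformly in $r>0$.  Hence
  $u$ is smooth for $r>0$, and so is causal.

  For uniqueness, let $u$ be causal with $Pu=0$.  Since $\alpha_{r}A$ is
  skew-symmetric,
  $\partial_{t}\norm{u}^{2}+\partial_{r}\langle\alpha_{r}u,u\rangle=0$.
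  Integration over $t\leq T$, $a\leq r\leq b$ gives
  \begin{equation*}
    \int_{a}^{b}\norm{u(T,r)}^{2}\,dr\leq\Phi(a)+\Phi(b),\qquad
    \Phi(r)=\int_{-\infty}^{T}\norm{u(t,r)}^{2}\,dt.
  \end{equation*}
  As $\int_{0}^{\infty}\Phi\,dr/r<\infty$, the right side tends to zero along
  some sequences $a\to0$ and $b\to\infty$.  Thus $u(T)=0$.
\end{proof}

\section{The geometry at infinity}
\label{sec:geometry}

We use the null coordinates $p=t+r$ and $q=t-r$.

\subsection{Compactifications}
\label{sec:compactifications}

As in~\cite{BBGR}, let $M$ be the product of $\sphere^{2}$ with the radial
compactification of the half-plane $\{(t,r):r\geq0\}$.  In the future half of
$M$ the functions $1/t$, $r/t$, and $\theta$ are coordinates up to the
boundary.  The space $[M;S_{+}]$ is obtained by blowing up
$S_{+}=\{1/t=0,\ r/t=1\}$, that is, by introducing polar coordinates around
it.  The new face is $\scri^{+}$.  It separates the old boundary at infinity
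into the face $C_{+}$, where $q=+\infty$, and the face $C_{-}\cup C_{0}$,
where $q=-\infty$.

On the part of $[M;S_{+}]$ where $q>0$, projective coordinates for the blow-up
are $(1/t)/(1-r/t)$ and $1-r/t$.  We replace the second by the equivalent
coordinate $(1-r/t)/(1+r/t)$.  This part of $[M;S_{+}]$ then becomes
$[0,\infty)_{\sigma}\times[0,1]_{y}\times\sphere^{2}$, with
\begin{equation}
  \label{eq:chart}
  \sigma=\frac{1}{q},\quad y=\frac{q}{p};\qquad
  C_{+}=\{\sigma=0\},\quad\scri^{+}=\{y=0\},\quad\cf=\{y=1\}.
\end{equation}

A function is \emph{polyhomogeneous} without logarithms, with exponents
$\cE_{Y}$ at each face $Y$, if it has expansions
$\sum_{a\in\cE_{Y}}\rho_{Y}^{a}c_{a}$ in defining functions $\rho_{Y}$, whose
coefficients have the corresponding expansions at the boundary of $Y$.  The
remainders must vanish to arbitrarily high order at $Y$ with fixed growth at
the other faces, and the same must hold after applying any number of vector
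fields tangent to the boundary.  Our sets satisfy $\cE_{Y}+1\subset\cE_{Y}$,
so this notion does not depend on coordinates.

\subsection{The inversion}

Let $\Gamma_{\pm}=\{\pm t>r\}\subset X$.  The map
\begin{equation*}
  \iota(t,r,\theta)=\Big(-\frac{t}{pq},\frac{r}{pq},\theta\Big),
  \qquad\text{that is,}\qquad
  (p,q)\mapsto\Big(-\frac1p,-\frac1q\Big),
\end{equation*}
is a diffeomorphism $\Gamma_{+}\to\Gamma_{-}$, up to and including $r=0$.  On
$\Gamma_{+}$ define a phase and two matrices by
\begin{equation*}
  \mu=(q/p)^{i\charge},\qquad
  W=\mu\,(q^{-1}\Pi_{+}+p^{-1}\Pi_{-}),\qquad
  W'=\frac{\mu}{pq}\,(p^{-1}\Pi_{+}+q^{-1}\Pi_{-}).
\end{equation*}
These are smooth and invertible, again up to $r=0$.

\begin{lemma}
  \label{lem:inversion}
  If $v$ is smooth on $\Gamma_{-}\cap\{r>0\}$, then
  $P(W\iota^{*}v)=W'\iota^{*}(Pv)$.
\end{lemma}

\begin{proof}
  Put $D_{+}=(p-q)\partial_{p}+i\charge$ and
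  $D_{-}=(p-q)\partial_{q}+i\charge$.  With $u_{\pm}=\Pi_{\pm}u$,
  formula~\eqref{eq:P} and the relation $\Pi_{\pm}\Lambda=\Lambda\Pi_{\mp}$
  give
  \begin{equation*}
    \Pi_{\pm}(rPu)=D_{\pm}u_{\pm}\mp\Lambda u_{\mp}.
  \end{equation*}
  The map $\iota$ pulls the vector field $(p-q)\partial_{p}$ back to
  $(p/q)(p-q)\partial_{p}$, and $(p-q)\partial_{q}$ back to
  $(q/p)(p-q)\partial_{q}$.  Also $D_{\pm}\mu=i\charge(q/p)^{\pm1}\mu$.  Hence,
  for any $g$,
  \begin{equation*}
    D_{\pm}(\mu\,\iota^{*}g)=(q/p)^{\pm1}\mu\,\iota^{*}(D_{\pm}g).
  \end{equation*}
  Now let $u=W\iota^{*}v$, so that $u_{+}=q^{-1}\mu\,\iota^{*}v_{+}$ and
  $u_{-}=p^{-1}\mu\,\iota^{*}v_{-}$.  Since $D_{+}$ commutes with $q^{-1}$ and
  $D_{-}$ with $p^{-1}$,
  \begin{align*}
    D_{+}u_{+}-\Lambda u_{-}&=p^{-1}\mu\,\iota^{*}(D_{+}v_{+}-\Lambda v_{-}),\\
    D_{-}u_{-}+\Lambda u_{+}&=q^{-1}\mu\,\iota^{*}(D_{-}v_{-}+\Lambda v_{+}).
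  \end{align*}
  Add these, divide by $r$, and use $\iota^{*}r=r/(pq)$.
\end{proof}

\begin{proposition}
  \label{prop:representation}
  Let $u$ be the forward solution with source $F\in\CI_{c}(\Gamma_{+})$.
  Define $G\in\CI_{c}(\Gamma_{-})$ by $F=W'\iota^{*}G$, and let $v$ be the
  forward solution on $X$ with source $G$.  Then $u=W\iota^{*}v$ on
  $\Gamma_{+}$, and there is $c>0$ such that $u=0$ for $q\leq c$.
\end{proposition}

\begin{proof}
  Let $u'=W\iota^{*}v$ on $\Gamma_{+}$ and $u'=0$ elsewhere.  We have
  $\iota^{*}t=-\frac{1}{2p}-\frac{1}{2q}<-\frac{1}{2q}$, and $v$ vanishes for
  very negative times.  So $u'=0$ for $q\leq c$, for some $c>0$.  It follows
  that $u'$ is smooth for $r>0$, and $Pu'=F$ by Lemma~\ref{lem:inversion}.

  The set $\{q\geq c,\ t\leq T\}$ is compact in $\Gamma_{+}$.  On it $W$ is
  bounded, while $\iota^{*}r/r$ and the Jacobian of $\iota$ are bounded above
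  and below.  Thus~\eqref{eq:causal} for $v$ implies~\eqref{eq:causal} for
  $u'$.  By Lemma~\ref{lem:forward}, $u'=u$.
\end{proof}

\section{Expansion near the singularity}
\label{sec:local}

In this section we find the behavior of a forward solution at $r=0$ over a
bounded interval of time.

\begin{proposition}
  \label{prop:local}
  Let $u$ be the forward solution with source $F\in\CI_{c}(X)$.  Let $I$ be a
  compact interval such that $F$ vanishes to infinite order on
  $I\times\{0\}\times\sphere^{2}$.  Then each $w_{k}=r^{-\nu_{k}}u_{k}$ is
  smooth on $I\times[0,1]\times\sphere^{2}$.  On this set, for every $N\geq1$,
  \begin{equation*}
    u=\sum_{k=1}^{N}r^{\nu_{k}}w_{k}+r^{N}e_{N},
  \end{equation*}
  where $e_{N}$ is bounded with all its iterated derivatives in
  $\partial_{t}$, $r\partial_{r}$, and $\theta$.
\end{proposition}

\begin{proof}
  Throughout, $t\in I$ and $0<r\leq1$.  Write $\nu=\nu_{k}$, $w=w_{k}$, and
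  $B=\nu-A$ on $E_{k}$.  By~\eqref{eq:A}, $B^{2}=2\nu B$ and
  $\norm{B}\leq2k+1$.  The equation $Pu_{k}=F_{k}$ says that
  \begin{equation*}
    \partial_{r}w+r^{-1}Bw=h,\qquad
    h=\alpha_{r}(r^{-\nu}F_{k}-\partial_{t}w).
  \end{equation*}
  Applying $r^{2\nu}B$ gives $\partial_{r}(r^{2\nu}Bw)=r^{2\nu}Bh$.
  By~\eqref{eq:apriori}, both $r^{2\nu}w$ and $r^{2\nu}h$ are $\bo(r^{\nu})$,
  and $\nu>0$.  We may therefore integrate from $r=0$ with no boundary term.
  Substituting the result for $Bw$ in the equation gives
  \begin{equation}
    \label{eq:trade}
    \partial_{r}w(t,r)=h(t,r)
    -B\int_{0}^{1}\lambda^{2\nu}h(t,\lambda r)\,d\lambda.
  \end{equation}
  The singular coefficient $1/r$ has disappeared.

  We claim that for all $j,m\in\naturals$,
  \begin{equation}
    \label{eq:noloss}
    r^{\nu}\norm{\partial_{t}^{j}\partial_{r}^{m}w}=\bo(k^{-\infty}).
  \end{equation}
  For $m=0$ this is~\eqref{eq:apriori}.  The function $r^{-\nu}F_{k}$ obeys
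  these bounds for every $j$ and $m$, because each $r^{-l}F$ is smooth for
  $t\in I$, and differentiating $r^{-\nu}$ produces coefficients polynomial in
  $\nu$.  So if~\eqref{eq:noloss} holds up to order $m$ for all $j$, then it
  holds up to order $m$ with $h$ in place of $w$.  Apply
  $\partial_{t}^{j}\partial_{r}^{m}$ to~\eqref{eq:trade}.  The differentiated
  integrand is at most $\lambda^{\nu+m}r^{-\nu}\bo(k^{-\infty})$, and we
  obtain~\eqref{eq:noloss} for $m+1$.  This proves the claim.

  Now expand $\partial_{t}^{j}\partial_{r}^{m}w_{k}$ about $r=1$ by Taylor's
  formula, with integral remainder of order $n\geq1$.  Since
  $\abs{r-\lambda}\leq\lambda$ for $r\leq\lambda\leq1$,
  estimate~\eqref{eq:noloss} gives, for each fixed $j$, $m$, and $n$,
  \begin{equation}
    \label{eq:taylor}
    \norm{\partial_{t}^{j}\partial_{r}^{m}w_{k}(t,r)}\leq\bo(k^{-\infty})
    \Big(1+\int_{r}^{1}\lambda^{n-1-\nu_{k}}\,d\lambda\Big).
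  \end{equation}
  We use this twice.  First fix $k$ and take $n=k+1$.  Then all derivatives of
  $w_{k}$ are bounded, so $w_{k}$ is smooth up to $r=0$.  Next take $n=N$ and
  let $k>N$ vary.  As $\nu_{k}-N\geq\nu_{N+1}-N>0$, the right side
  of~\eqref{eq:taylor} is $r^{N-\nu_{k}}\bo(k^{-\infty})$.  Hence
  \begin{equation*}
    \norm{\partial_{t}^{j}(r\partial_{r})^{m}(r^{\nu_{k}-N}w_{k})}
    =\bo(k^{-\infty}),\qquad k>N,
  \end{equation*}
  and $e_{N}=\sum_{k>N}r^{\nu_{k}-N}w_{k}$ has the stated bounds.
\end{proof}

\section{Polyhomogeneity}
\label{sec:phg}

We now prove the two theorems.  Both are invariant under translation in $t$.
For the first, re-expand the powers of the shifted variable $s$.  For the
second, a translation extends to a diffeomorphism of $M$ fixing the boundary
at infinity pointwise, and so lifts to $[M;S_{+}]$.  We may therefore assume
that $F$ is supported in $\Gamma_{+}$.

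Take $G$, $v$, and $c$ from Proposition~\ref{prop:representation}.  In the
coordinates~\eqref{eq:chart} we have $1/r=2\sigma y/(1-y)$, and that
proposition becomes the exact formula
\begin{equation}
  \label{eq:exact}
  \psi=\frac{2\sigma^{2}y^{1+i\charge}}{1-y}\,(\Pi_{+}+y\Pi_{-})\,
  v(\tilde t,\tilde r,\theta),\qquad
  \tilde t=-\frac{\sigma(1+y)}{2},\quad\tilde r=\frac{\sigma(1-y)}{2}.
\end{equation}
The support of $G$ is compact in $\{t<0\}$.  Hence there is
$\epsilon\in(0,1)$ such that Proposition~\ref{prop:local} applies to $v$ with
$I=[-\epsilon,\epsilon]$.  Below, $w_{k}$ and $e_{N}$ denote the terms in that
expansion of $v$, which we may use in~\eqref{eq:exact} when
$\sigma\leq\epsilon$.

\begin{proof}[Proof of Theorem~\ref{thm:radfield}]
  For $s\leq c$ the limit is zero.  For fixed $q=s>0$, letting $r\to\infty$
  means letting $y\to0$, and then $ry\to s/2$.  By~\eqref{eq:exact} the limit
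  exists and
  \begin{equation}
    \label{eq:radfield}
    \rad[\psi](s,\theta)=2^{-i\charge}s^{i\charge-1}\,
    \Pi_{+}v\Big(-\frac{1}{2s},\frac{1}{2s},\theta\Big).
  \end{equation}
  This is smooth because $v$ is smooth for $r>0$.  For $s\geq1/\epsilon$ it
  equals
  \begin{equation*}
    \sum_{k=1}^{N}2^{-i\charge-\nu_{k}}s^{i\charge-1-\nu_{k}}\,
    \Pi_{+}w_{k}\Big(-\frac{1}{2s},\frac{1}{2s},\theta\Big)+\bo(s^{-1-N}),
  \end{equation*}
  and the error bound persists under $s\partial_{s}$ and angular derivatives.
  Taylor expansion in $1/s$ of the smooth functions $w_{k}$ completes the
  proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phg}]
  The solution vanishes for $q<c$, which is a neighborhood of
  $C_{-}\cup C_{0}$ and of the part of $\scri^{+}$ outside the
  chart~\eqref{eq:chart}.  At points of $\scri^{+}$ with $\sigma>0$ we have
  $\tilde r>0$, so $y^{-1-i\charge}\psi$ is smooth there by~\eqref{eq:exact}.

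  The region $\sigma\leq\epsilon$ is a neighborhood of $C_{+}$ and of both its
  corners.  There~\eqref{eq:exact} gives, for every $N\geq1$,
  \begin{equation}
    \label{eq:joint}
    \psi=y^{1+i\charge}\Big(\sum_{k=1}^{N}\sigma^{2+\nu_{k}}(1-y)^{\nu_{k}-1}
    b_{k}+\sigma^{2+N}(1-y)^{N-1}R_{N}\Big),
  \end{equation}
  where
  \begin{equation*}
    b_{k}=2^{1-\nu_{k}}(\Pi_{+}+y\Pi_{-})\,w_{k}(\tilde t,\tilde r,\theta),
    \qquad
    R_{N}=2^{1-N}(\Pi_{+}+y\Pi_{-})\,e_{N}(\tilde t,\tilde r,\theta).
  \end{equation*}
  Each $b_{k}$ is smooth on $[0,\epsilon]\times[0,1]\times\sphere^{2}$.  Since
  \begin{equation*}
    \sigma\partial_{\sigma}
    =\tilde t\,\partial_{\tilde t}+\tilde r\,\partial_{\tilde r},\qquad
    (1-y)\partial_{y}
    =-\tilde r\,\partial_{\tilde t}-\tilde r\,\partial_{\tilde r},
  \end{equation*}
  $R_{N}$ is bounded with all its iterated derivatives in
  $\sigma\partial_{\sigma}$, $(1-y)\partial_{y}$, and $\theta$.  In particular
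  it is smooth in $y$ up to $y=0$, uniformly in $\sigma$.

  Taylor expansion of the $b_{k}$ in $\sigma$ now gives the expansion at
  $C_{+}$, with exponents in $\bigcup_{k}(2+\nu_{k}+\naturals)$.  Taylor
  expansion of the $b_{k}$ in $1-y$ gives the one at $\cf$, and Taylor
  expansion of the whole bracket in $y$ gives the one at $\scri^{+}$.  In each
  case the remainder can be made to vanish to any order at the given face,
  while keeping the weights $\sigma^{2+\nu_{1}}$, $(1-y)^{\nu_{1}-1}$, and $y$
  at the others.  The coefficients have the required expansions at the corners
  because~\eqref{eq:joint} holds for all $N$.

  Only the points of $\cf$ at finite times remain.  If $f$ is supported in
  $r>0$, Proposition~\ref{prop:local} applied to $u$ covers them.  If
  $\charge=0$, then $\psi$ is smooth on $\reals\times\reals^{3}$.  Otherwise
  we first remove the Taylor series $\sum_{j}r^{j}F^{(j)}(t,\theta)$ of $F$.
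  No $\nu_{k}$ is an integer, so for each integer $j$ the operator $j-A$ has
  the inverse $(j+A)(j^{2}+\charge^{2}-\Lambda^{2})^{-1}$ on
  $\CI(\sphere^{2})$.  Set
  \begin{equation*}
    c_{0}=0,\qquad
    c_{j}=(j-A)^{-1}\alpha_{r}\big(F^{(j-1)}-\partial_{t}c_{j-1}\big),
    \quad j\geq1.
  \end{equation*}
  Borel's lemma gives $U\in r\CI_{c}(X)$ with Taylor series
  $\sum_{j}r^{j}c_{j}$.  By~\eqref{eq:P}, $F-PU\in\CI_{c}(X)$ vanishes to
  infinite order at $r=0$.  As $U$ is causal, $u-U$ is the forward solution
  with this source, and Proposition~\ref{prop:local} applies to it.  The
  smooth term $U/r$ contributes the exponents $\naturals$ at $\cf$.
\end{proof}

\begin{remark}
  Formula~\eqref{eq:radfield} displays the polarization
  $\alpha_{r}\rad[\psi]=\rad[\psi]$ noted in~\cite{BBGR}.  Taking $N=1$
  in~\eqref{eq:joint} gives, for large $t-r$,
  \begin{equation*}
    \abs{\psi}\leq Cr^{\nu_{1}-1}(t+r)^{-\nu_{1}}(t-r)^{-1-\nu_{1}}.
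  \end{equation*}
  This bound contains both decay rates of~\cite{BGRM}: $t^{-1-2\nu_{1}}$ at
  fixed $r>0$, and $t^{-2-\nu_{1}}$ at fixed $r/t\in(0,1)$.
\end{remark}

\end{document}
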